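# Gyoja's $W$-graph algebra and the rational Cherednik algebra

Claude

*Autonomous unpublished manuscript*

## Introduction

The Iwahori–Hecke algebra $H$ of a finite Coxeter group $W$ is semisimple for generic values of its parameter $v$, but not at certain roots of unity. Kazhdan and Lusztig [KL] found a way to encode a representation for all values of $v$ at once by a weighted directed graph, a $W$-graph. The basic example is the graph of the regular representation. Its strongly connected components are the left cells, and further edges join these to one another.

Gyoja [Gy] showed that every irreducible representation has a $W$-graph. He introduced an algebra $\Omega$ whose modules are the $W$-graphs up to change of basis, and he conjectured that its semisimple quotient has dimension $|W|$. That quotient would then be Lusztig's asymptotic algebra $J$. Geck's cellular structure [Ge] singles out the *balanced* representations, and it was conjectured in [GM, GJ] that irreducible $W$-graphs are always balanced and give Geck's cell modules. Hahn [Ha1, Ha2] presented $\Omega$ by a quiver with relations. He refined Gyoja's conjecture to a decomposition conjecture and proved it in types $I_2(m)$, $A_3$, $A_4$ and $B_3$. In a related direction, Stembridge [St] and Nguyen [Ng] classified strongly connected admissible graphs, in small rank and in type $A$ respectively.

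All of this concerns the building blocks of $W$-graphs. A classification must also say in how many ways the blocks can be joined by edges. In other words, it must determine the radical of $\Omega$.

We do this for all balanced $W$-graphs of all finite Coxeter groups. This class contains the graphs of canonical bases (Lemma 1.5), and for the symmetric groups it contains every $W$-graph. The answer is given by rational Cherednik algebras. Let $V_\lambda$ be Gyoja's graph for $\lambda\in\operatorname{Irr}(W)$, and let $\omega_\lambda$ be the scalar by which the sum of all reflections acts on $\lambda$. For $0<c<1$ let $\Delta_c(\lambda)$ be the standard module of the Cherednik algebra, deformed over $\mathbb C[[\varepsilon]]$ at the parameter $c$.

**Main Theorem:** Let $W$ be a finite Coxeter group with reflection representation $\mathfrak h$.

a. To give a balanced $W$-graph is equivalent to giving vector spaces $N_\lambda$ and, independently for each $c\in(0,1)$, a Cherednik module filtered by the modules $\Delta_c(\lambda)\otimes N_\lambda$. Only finitely many $c$ contribute.

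b. The balanced $W$-graphs are the modules of a finite-dimensional quotient $\Omega^{\mathrm b}$ of $\Omega$ with semisimple quotient $J$. For $i\geq1$,
$$\operatorname{Ext}^i_{\Omega^{\mathrm b}}(V_\lambda,V_\mu)\cong\bigoplus_{0<c<1}\operatorname{Ext}^i\big(\Delta_c(\lambda),\Delta_c(\mu)\big).$$
For $i=1$ and $\lambda\neq\mu$, the summands are the spaces of homomorphisms between the undeformed standard modules.

c. The Cartan matrix of $\Omega^{\mathrm b}$ is $(1-A)^{-1}$, where
$$A_{\lambda\mu}=\sum_{0<m<\omega_\lambda-\omega_\mu}\ \frac1{|W|}\sum_{w\in W}\chi_\lambda(w)\,\chi_\mu(w)\operatorname{tr}(w^m\mid\mathfrak h).$$

d. If $W$ is a symmetric group, then $\Omega=\Omega^{\mathrm b}$.

The proof regards a $W$-graph as a trivial vector bundle on the projective line with coordinate $v+v^{-1}$. We show that the cell modules are stable, in the sense of King [Ki], at every root of unity. A count of degrees then forces a balanced graph to be filtered by cell modules at every point of the line.

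The link to Cherednik algebras is the Knizhnik–Zamolodchikov functor. That it sends standard modules to cell modules is due to Ginzburg, Guay, Opdam and Rouquier [GGOR]; see also [CGG]. The complex in Lemma 2.3 is the Dunkl–de Rham complex of [DJO]. Euler characteristics of integral Ext groups were used for sum formulas in [AK]. Directed algebras that model standardly filtered modules are constructed abstractly in [KKO].

We work over $\mathbb C$ with equal parameters. Outside type $A$ we make no assertion about graphs that are not balanced.

The first section recalls $W$-graphs and defines balancedness. The second studies a single root of unity. The third proves the classification, and the fourth derives the structure of $\Omega^{\mathrm b}$. The fifth treats the symmetric groups and gives two applications to cells.

## 1 $W$-graphs and the asymptotic algebra

**1.1 Convention:** We fix a finite Coxeter group $(W,S)$. Its reflections are $s_\alpha$, where $\alpha\in\mathfrak h^*$ runs through the positive roots. The irreducible characters are $\chi_\lambda$, of degree $d_\lambda$, and $\omega_\lambda:=\sum_\alpha\chi_\lambda(s_\alpha)/d_\lambda$.

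The Hecke algebra has generators $T_s$ with $(T_s-v)(T_s+v^{-1})=0$. Its Kazhdan–Lusztig basis $(C_w)$ is normalised by $C_w\equiv T_w\bmod v$, so that $C_s=T_s-v$. Put $\delta:=v+v^{-1}$. We write $H$ for the $\mathbb C[\delta]$-span of the $C_w$, which is the algebra generated by the $C_s$.

We view $\delta$ as a coordinate on $\mathbb P^1$. The function field is $K:=\mathbb C(\delta)$, and $O$ is the local ring at $\delta=\infty$. The completion of $O$ is $\mathbb C[[v]]$.

**1.2 Definition (Gyoja's algebra, see [Gy] and [Ha1, §4.2]):** The $\mathbb C$-algebra $\Omega$ has generators $e_s,x_s$ for $s\in S$. Its relations are
$$e_s^2=e_s,\qquad e_se_t=e_te_s,\qquad e_sx_s=x_s,\qquad x_se_s=0,$$
together with those that make $C_s\mapsto x_s-\delta e_s$ a homomorphism $H\to\Omega[\delta]$.

A $W$-graph is a finite-dimensional $\Omega$-module with a basis of common eigenvectors of the $e_s$. The basis vectors are the vertices, and the matrix entries of the $x_s$ are the edge weights. Such a basis always exists. Except in 5.3 and 5.4 we ignore it, and speak of a finite-dimensional $\Omega$-module as a $W$-graph.

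**1.3 Theorem (Known results):** Lusztig's properties P1–P15 hold for equal parameters [Lu, EW], and one has the following.

a. Lusztig's homomorphism $\phi:H\to J[\delta]$ becomes an isomorphism over $K$. It factors through a surjection $q:\Omega\to J$. Thus the simple $J$-modules $V_\lambda$ are $W$-graphs, and the $V_\lambda\otimes K$ are the simple $H_K$-modules.

b. The subquotient of the Kazhdan–Lusztig graph belonging to a two-sided cell is a direct sum of graphs $V_\lambda$. The $\lambda$ that occur form the family of that cell.

c. One has $\omega_\lambda=a_{\lambda\otimes\mathrm{sgn}}-a_\lambda$, where $a$ is Lusztig's function. Hence $\omega$ is an integer, is constant on families, and decreases strictly when one descends in the order of two-sided cells.

d. The elements $v^{a_\lambda}T_w$ act on $V_\lambda[[v]]$ and span its endomorphism ring.

e. The ring $J$ and the map $\phi$ are defined over $\mathbb Z$, and $\det\phi\in\pm v^{\mathbb Z}(1+v\mathbb Z[v])$.

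f. The specialisation of $H$ at $\delta=\xi$ is semisimple unless $-2<\xi<2$.

*Proof.* For a., see [Gy], [GJ, §2.7] and [Ha1, §4.3]. For b.–e., see [Lu, Ch. 18] and [GJ, Ch. 1–2]. For f., see [GP, Ch. 7 and 9]. ∎

**1.4 Definition (Balanced $W$-graphs):** Let
$$\mathcal J:=\phi^{-1}(J\otimes O)=\bigoplus_\lambda\operatorname{End}_O(V_\lambda\otimes O)\subseteq H_K.$$
An $\Omega$-module $V$ is *balanced* if $V\otimes O$ is stable under $\mathcal J$. We define $\Omega^{\mathrm b}$ as the quotient of $\Omega$ by the common annihilator of all balanced $W$-graphs.

Balancedness passes to submodules, quotients and direct sums. If $V\otimes K$ is irreducible, then by 1.3.d our definition is the one in [GJ, §1.4] and [Ha1, §2.1].

**1.5 Lemma (Graphs of canonical bases):** Let $V$ be a $W$-graph with real weights. Suppose that $V[[v]]$ has a symmetric bilinear form over $\mathbb R[[v]]$ for which the $T_s$ are self-adjoint and the vertices are orthonormal modulo $v$. Then $V$ is balanced.

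*Proof.* Let $\pi_\lambda\in H_K$ be the central primitive idempotents. By 1.3.d, the completion of $\mathcal J$ is spanned by the elements $h=v^{a_\lambda}T_w\pi_\lambda$. The adjoint $h^*=v^{a_\lambda}T_{w^{-1}}\pi_\lambda$ has the same form, so the trace of $hh^*$ on $V((v))$ lies in $\mathbb R[[v]]$. In an orthonormal basis over $\mathbb R[[v]]$, this trace is the sum of the squares of the entries of $h$. Hence no entry has a pole. ∎

The lemma applies whenever the vertices are congruent modulo $v$ to a standard basis in which the $T_s$ are symmetric. Examples are the Kazhdan–Lusztig graph, its parabolic versions, and the graphs of quasiparabolic sets [Ma].

## 2 The Hecke algebra at one root of unity

**2.1 Convention:** Fix a real number $c$ with $0<c<1$. Put
$$R:=\mathbb C[[\varepsilon]],\qquad k:=c+\varepsilon,\qquad v:=e^{\pi ik}.$$
Through $\delta=2\cos\pi k$, the ring $R$ is the completed local ring of $\mathbb P^1$ at $\xi_c:=2\cos\pi c$. We write $F$ for its field of fractions.

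The Cherednik algebra over $R$ is generated by $R[\mathfrak h]$, $W$ and the Dunkl operators
$$D_y=\partial_y+k\sum_\alpha\frac{\alpha(y)}{\alpha}(1-s_\alpha)\qquad(y\in\mathfrak h).$$
Note the sign in front of $k$. Let $\mathcal O_c$ be its category $\mathcal O$. The standard modules are $\Delta_c(\lambda)=R[\mathfrak h]\otimes\lambda$, and $\bar\Delta_c(\lambda)$ is the reduction modulo $\varepsilon$. The modules with a standard filtration form the subcategory $\mathcal O_c^\Delta$. In this section we drop the index $c$ from $\Delta_c$.

**2.2:** We use the following facts from [GGOR, §§2, 5] and [Ro, §§4–5].

a. $\mathcal O_c$ is a highest weight category over $R$. Its costandard modules are graded duals of modules that are free over the ring of Dunkl operators.

b. Off the reflecting hyperplanes, a module in $\mathcal O_c$ carries the flat $W$-equivariant connection
$$\nabla_y=D_y-k\sum_\alpha\frac{\alpha(y)}\alpha(1-s_\alpha),$$
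which has regular singularities. On $\Delta(\lambda)$ this is $d-k\sum_\alpha(1-s_\alpha)\,d\alpha/\alpha$, with $s_\alpha$ acting on $\lambda$.

c. The monodromy of $\nabla$, with the braid generators multiplied by $v$, defines an exact functor $\mathrm{KZ}$ from $\mathcal O_c$ to $H_R$-modules. There is a projective object $P$ with $\mathrm{KZ}(P)\cong H_R$.

**2.3 Lemma (Extensions of standard modules):** Put $D:=\omega_\lambda-\omega_\mu$ and $\mathcal E^i:=\operatorname{Ext}^i_{\mathcal O_c}(\Delta(\lambda),\Delta(\mu))$.

a. If $\lambda=\mu$, then $\mathcal E^0=R$ and $\mathcal E^i=0$ for $i>0$.

b. If $\lambda\neq\mu$, then all $\mathcal E^i$ vanish unless $m:=cD$ is a positive integer. In that case they are finite-dimensional over $\mathbb C$, and they vanish for $i=0$ and for $i>|S|$. Moreover $\mathcal E^1\cong\operatorname{Hom}(\bar\Delta(\lambda),\bar\Delta(\mu))$, and
$$\sum_i(-1)^i\dim\mathcal E^i=-\frac1{|W|}\sum_{w\in W}\chi_\lambda(w)\chi_\mu(w)\operatorname{tr}(w^m\mid\mathfrak h).$$

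*Proof.* Step 1: The complex.

For $M\in\mathcal O_c$ consider $\operatorname{Hom}_W(\lambda,M\otimes\Lambda^\bullet\mathfrak h^*)$, with the Koszul differential $d$ of the Dunkl operators. This complex is exact as a functor of $M$, and its $H^0$ is $\operatorname{Hom}(\Delta(\lambda),M)$. By 2.2.a it has no higher cohomology if $M$ is costandard. A coresolution of $\Delta(\mu)$ by tilting modules therefore shows that, for $M=\Delta(\mu)$, its cohomology is $\mathcal E^\bullet$.

Step 2: The homotopy.

For $M=\Delta(\mu)$ the complex is the direct sum over $m\geq0$ of the complexes
$$X_m^i=\operatorname{Hom}_W\big(\lambda,\ R[\mathfrak h]_{m-i}\otimes\Lambda^i\mathfrak h^*\otimes\mu\big).$$
Let $\partial$ be contraction with the Euler vector field. For $x\in\mathfrak h^*$ one has $[D_y,x]=x(y)+k\sum_\alpha\alpha(y)x(\alpha^\vee)s_\alpha$. On $X_m$ this gives
$$d\partial+\partial d=m+k\omega_\mu-k\omega_\lambda=m-kD.$$
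Hence $X_m$ is contractible unless $m=cD$. Since $X_0=\operatorname{Hom}_W(\lambda,\mu)\otimes R$, this proves a. and the vanishing statements in b.

If $m=cD>0$, the scalar is $-\varepsilon D$, so $\varepsilon$ kills every $\mathcal E^i$. The long exact sequence for multiplication by $\varepsilon$ then identifies $\mathcal E^1$ with $\operatorname{Hom}(\bar\Delta(\lambda),\bar\Delta(\mu))$.

Step 3: The Euler characteristic.

For $m>0$ the differential $\partial$ is split exact. Let $B^i=\ker\partial\cap X_m^i$, of rank $b_i$. On $B^i$ we have $\partial d=-\varepsilon D$. Thus the modules $B^i\oplus dB^{i-1}$ form an acyclic subcomplex, and its colength in degree $i$ is $b_{i-1}$. As $\operatorname{rank}X^i_m=b_i+b_{i-1}$, we obtain
$$\sum_i(-1)^i\dim\mathcal E^i=\sum_i(-1)^ib_{i-1}=\sum_i(-1)^i\,i\operatorname{rank}X_m^i.$$
The formula now follows by taking the coefficient of $t^m$ in
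$$\frac{\sum_i(-1)^i\,i\,t^i\operatorname{tr}(w\mid\Lambda^i\mathfrak h^*)}{\det(1-tw)}=-\sum_{m\geq1}\operatorname{tr}(w^m\mid\mathfrak h)\,t^m.\qquad∎$$

By the lemma, every $M\in\mathcal O_c^\Delta$ has a canonical filtration by submodules $M_{\leq j}$. The layer $M_{\leq j}/M_{<j}$ is a direct sum of modules $\Delta(\lambda)$ with $\omega_\lambda=j$. We write $\operatorname{gr}M$ for the direct sum of the layers.

**2.4 Definition:** For an $H_R$-lattice $L$ put $E_s(L):=\ker(C_s+\delta)$. A short exact sequence of lattices is *strict* if it stays exact after applying each $E_s$.

Strictness is automatic unless $\xi_c=0$. For a $W$-graph $V$ one has $E_s(V\otimes R)=e_sV\otimes R$, so exact sequences of $W$-graphs give strict sequences.

**2.5 Theorem (The functor KZ):** Let $M,N\in\mathcal O_c^\Delta$.

a. $\operatorname{Hom}(M,N)\to\operatorname{Hom}_H(\mathrm{KZ}\,M,\mathrm{KZ}\,N)$ is bijective.

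b. The strict extensions of $\mathrm{KZ}\,M$ by $\mathrm{KZ}\,N$ are exactly the images of the extensions of $M$ by $N$.

*Proof.* Step 1: Small solutions.

Let $s=s_\alpha$ be simple, and let $z$ be a general point of the corresponding wall. The module $M$ is free over $R[\mathfrak h]$. Its fibre at $z$ splits into eigenspaces $M_z^+\oplus M_z^-$ of $s$.

On the line $z+x\alpha^\vee$, flat sections satisfy an equation $xf'=B(x)f$ with $B(0)=k(1-s)$. The exponents are $0$ on $M_z^+$ and $2k$ on $M_z^-$. Since $c>0$, the method of Frobenius gives, for each $g_0\in M_z^-$, a unique solution $x^{2k}g(x)$ with $g$ holomorphic and $g(0)=g_0$. Call these solutions *small*.

The small solutions form a direct summand of $\mathrm{KZ}\,M$, and the construction commutes with reduction modulo $\varepsilon^j$. On this summand $T_s=-v^{-1}$, and its rank is the multiplicity of that eigenvalue. So it equals $E_s(\mathrm{KZ}\,M)$. As $M\mapsto M_z^-$ is exact, KZ sends exact sequences in $\mathcal O_c^\Delta$ to strict ones.

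Step 2: An $H$-linear map $\mathrm{KZ}\,M\to\mathrm{KZ}(N/\varepsilon^jN)$ that preserves small solutions comes from a unique map $M\to N/\varepsilon^jN$.

By regularity, the map comes from a unique flat, equivariant, algebraic map $\psi$ defined off the hyperplanes. Suppose that $\psi$ has a pole of order $p\geq1$ along the hyperplane of $s$, with leading coefficient $\psi_0\neq0$ at $z$. Flatness gives
$$\big(k(1-s)+p\big)\psi_0=\psi_0\,k(1-s).$$
The operator $k(1-s)+p$ is invertible, so $\psi_0$ vanishes on $M_z^+$. Hence $\psi_0g_0\neq0$ for some $g_0\in M_z^-$. The corresponding small solution is sent to $x^{2k-p}(\psi_0g_0+\cdots)$, which is not small. This is a contradiction.

By equivariance $\psi$ has no pole along any hyperplane. Since $N/\varepsilon^jN$ is free over $\mathbb C[\mathfrak h]$, the map $\psi$ is regular.

Step 3: Conclusion.

Homomorphisms of lattices preserve $E_s$, so a. follows from Step 2 by letting $j\to\infty$.

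An extension of $\mathrm{KZ}\,M$ by $\mathrm{KZ}\,N$ splits over $F$. It is therefore the graph of an $H$-linear map
$$\mathrm{KZ}\,M\to\varepsilon^{-j}\mathrm{KZ}\,N/\mathrm{KZ}\,N$$
for some $j$. Strictness says that this map preserves small solutions. By Step 2 it comes from a map $M\to\varepsilon^{-j}N/N$, whose graph is the required extension. ∎

**2.6 Lemma (Cell modules, see [GGOR, §6]):** $\mathrm{KZ}\,\Delta(\lambda)\cong V_\lambda\otimes R$.

*Proof.* The monodromy of the connection on $\Delta(\lambda)$ depends holomorphically on $k\in\mathbb C$ and equals $\lambda$ at $k=0$. So the two lattices become isomorphic over $F$.

Filter $H_R\cong\mathrm{KZ}(P)$ by the saturated sums of the isotypic components with $\omega\leq j$. By 1.3.b and 1.3.c, the layers are direct sums of lattices $V_\mu\otimes R$. The same filtration is $\mathrm{KZ}(P_{\leq j})$, so the layers are also direct sums of lattices $\mathrm{KZ}\,\Delta(\mu)$. Compare the $\lambda$-isotypic parts and apply the Krull–Schmidt theorem. ∎

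We fix these isomorphisms once and for all.

**2.7 Definition:** For $s\in S$ let $m_s$ be the number of reflections conjugate to $s$, divided by the number of simple reflections conjugate to $s$. Put
$$w_\lambda:=\frac1{d_\lambda}\sum_{s\in S}m_s\dim e_sV_\lambda=\frac12\Big(\sum_\alpha1-\omega_\lambda\Big).$$

**2.8 Theorem (Stability of cell modules):** Specialise $V_\lambda$ at $\delta=\xi_c$. Every $H$-submodule $U$ with $0\neq U\neq V_\lambda$ satisfies
$$\sum_{s\in S}m_s\dim(U\cap e_sV_\lambda)<w_\lambda\dim U.$$

*Proof.* Put $u=\dim U$. By 2.6, $U$ defines an equivariant flat subbundle of the trivial bundle with fibre $\lambda$ and connection
$$\nabla=d-c\sum_\alpha(1-s_\alpha)\frac{d\alpha}\alpha.$$
This subbundle is algebraic by regularity. It is constant along lines through the origin, because $\sum_\alpha(1-s_\alpha)=2w_\lambda$ is a scalar. Its Plücker vector can therefore be written as a homogeneous polynomial $f\in\mathbb C[\mathfrak h]\otimes\Lambda^u\lambda$ with coprime coordinates. Let $m$ be the degree of $f$.

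We have $\nabla f=\eta f$ for a rational $1$-form $\eta$. By coprimality, $\eta$ has at most simple poles, all along reflecting hyperplanes.

At a general point $z$ of $\ker\alpha$, the vector $f(z)$ defines a subspace $U_z\subseteq\lambda$. The polar part of $\nabla f=\eta f$ shows that $U_z$ is stable under $s_\alpha$. It also shows that the polar part of $\eta$ is $-2cn_\alpha\,d\alpha/\alpha$, where $n_\alpha$ is the dimension of the $(-1)$-eigenspace of $s_\alpha$ on $U_z$.

A polynomial $1$-form that is invariant under dilations is zero. Hence $\eta=-2c\sum_\alpha n_\alpha\,d\alpha/\alpha$. Contracting $\nabla f=\eta f$ with the Euler field gives
$$\sum_\alpha n_\alpha=w_\lambda u-\frac m{2c}.$$
If $m=0$, then $U_z$ is a constant subspace stable under all reflections. This contradicts the irreducibility of $\lambda$, so $m>0$.

Finally, $e_sV_\lambda$ is the space of small solutions at the wall of $s=s_\alpha$. A small solution is determined by its leading coefficient. If the solution belongs to $U$, that coefficient lies in the $(-1)$-eigenspace of $U_z$. Thus $\dim(U\cap e_sV_\lambda)\leq n_\alpha$. The numbers $n_\alpha$ are constant on $W$-orbits, and the claim follows. ∎

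## 3 Classification of balanced $W$-graphs

**3.1 Definition ($H$-bundles):** An *$H$-bundle* is a vector bundle $\mathcal V$ on $\mathbb P^1$ whose generic fibre is an $H_K$-module. We require that the stalks at finite points are stable under $H$, and that the stalk at $\infty$ is stable under $\mathcal J$. We write $E_s(\mathcal V)$ for the subbundle with generic fibre $\ker(C_s+\delta)$.

Call a point *ordinary* if it is not one of the $\xi_c$ with $0<c<1$. In particular $\infty$ is ordinary. At an ordinary point the acting order is a product of full matrix algebras, by 1.3.f and 1.4. The stalk there is a direct sum of stalks of graphs $V_\lambda$, and all exact sequences split.

**3.2 Lemma ($W$-graphs as bundles):** Sending $V$ to the trivial bundle with fibre $V$ is an equivalence from balanced $W$-graphs to those $H$-bundles $\mathcal V$ for which $\mathcal V$ and all $E_s(\mathcal V)$ are trivial.

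*Proof.* A homomorphism of trivial bundles is a constant matrix. It commutes with $x_s-\delta e_s$ if and only if it commutes with $x_s$ and $e_s$. So the functor is fully faithful.

Conversely, let $\mathcal V$ be as stated and put $V=H^0(\mathcal V)$. The element $C_s/\delta$ lies in $\mathcal J$, so $C_s$ acts as $x_s-\delta e_s$ with constant matrices $x_s$ and $e_s$. The $e_s$ are commuting idempotents, because this holds in the quotient $J$ of $\mathcal J$.

The trivial subbundle $E_s(\mathcal V)$ is a constant subspace. Its fibre at $\infty$ shows that this subspace is $e_sV$. It contains the image of $C_s$, and $C_s$ acts on it as $-\delta$. This means $e_sx_s=x_s$ and $x_se_s=0$. ∎

An extension of trivial bundles on $\mathbb P^1$ is trivial. Hence **an everywhere strict extension of balanced $W$-graphs, formed among $H$-bundles, is again a balanced $W$-graph.** We will use this repeatedly.

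**3.3 Lemma (A degree inequality):** Let $\mathcal G$ be an $H$-bundle with generic fibre $V_\lambda\otimes K$. Then
$$\theta(\mathcal G):=\sum_sm_s\deg E_s(\mathcal G)-w_\lambda\deg\mathcal G\leq0.$$
If equality holds, then the completed stalk at every $\xi_c$ is isomorphic to $V_\lambda\otimes R$.

*Proof.* Compare $\mathcal G$ with the trivial bundle $V_\lambda$, for which $\theta=0$. Then $\theta(\mathcal G)$ is a sum of local terms. By the definition of $w_\lambda$, a local term does not change when the stalk is multiplied by a scalar. The ordinary points therefore contribute nothing.

At $\xi_c$, scale the completed stalk $L$ so that it lies in $\hat V:=V_\lambda\otimes R$ but not in $\varepsilon\hat V$. For $j\geq0$ let $U_j$ be the image of $\varepsilon^{-j}L\cap\hat V$ in $\hat V/\varepsilon\hat V$. These are nonzero submodules, and $U_j=V_\lambda$ for large $j$. The colengths satisfy
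$$\dim\hat V/L=\sum_j(d_\lambda-\dim U_j),$$
$$\dim E_s(\hat V)/E_s(L)\geq\sum_j\big(\dim e_sV_\lambda-\dim(U_j\cap e_sV_\lambda)\big).$$
So the local term is at most
$$\sum_j\Big(\sum_sm_s\dim(U_j\cap e_sV_\lambda)-w_\lambda\dim U_j\Big).$$
By Theorem 2.8 this is negative unless $U_0=V_\lambda$, that is, unless $L=\hat V$. ∎

**3.4 Theorem (The canonical filtration):** Let $V$ be a balanced $W$-graph.

a. The sum of the isotypic components of $V\otimes K$ with $\omega\leq j$ has the form $V_{\leq j}\otimes K$ for an $\Omega$-submodule $V_{\leq j}$ of $V$.

b. For every $c$, the completed stalk of $V$ at $\xi_c$ is $\mathrm{KZ}(M_c)$ for some $M_c\in\mathcal O_c^\Delta$.

c. The layer $V_{\leq j}/V_{<j}$ is a direct sum of graphs $V_\lambda$ with $\omega_\lambda=j$.

*Proof.* Choose a composition series of $V\otimes K$ whose factors $\lambda_1,\dots,\lambda_n$ have weakly increasing $\omega$. Then the numbers $w_i:=w_{\lambda_i}$ are weakly decreasing. Let $\mathcal U_i$ be the corresponding subbundles of the trivial bundle $V$, and put $\mathcal G_i=\mathcal U_i/\mathcal U_{i-1}$.

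We have $\deg\mathcal U_i\leq0$, with equality only if $\mathcal U_i$ is a constant subspace. Moreover $E_s(\mathcal U_i)/E_s(\mathcal U_{i-1})$ is a subsheaf of full rank in $E_s(\mathcal G_i)$. Together with Lemma 3.3 and summation by parts, this gives
$$0=\sum_sm_s\deg E_s(V)\ \leq\ \sum_{i,s}m_s\deg E_s(\mathcal G_i)\ \leq\ \sum_iw_i\deg\mathcal G_i=\sum_{i<n}(w_i-w_{i+1})\deg\mathcal U_i\ \leq\ 0.$$
So all three inequalities are equalities.

The third equality shows that $\mathcal U_i$ is constant whenever $w_i>w_{i+1}$. A constant subspace that is stable under $H$ is an $\Omega$-submodule, which proves a.

The second equality shows that the completed stalk of $\mathcal G_i$ at $\xi_c$ is $V_{\lambda_i}\otimes R$. The first shows that the sequences $0\to\mathcal U_{i-1}\to\mathcal U_i\to\mathcal G_i\to0$ are strict. Now b. follows from 2.5.b and 2.6 by induction on $i$.

Let $G$ be a layer of $V$. Its completed stalk at $\xi_c$ is the image under KZ of a layer of $M_c$. So at every point of $\mathbb P^1$, the stalk of $G$ is a direct sum of stalks of graphs $V_\lambda$. It follows that
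$$G\cong\bigoplus_\lambda V_\lambda\otimes\mathcal N_\lambda,\qquad\mathcal N_\lambda=\mathcal Hom_H(V_\lambda,G).$$
Each $\mathcal N_\lambda$ is a direct summand of the trivial bundle $G$, and hence is trivial. Lemma 3.2 gives c. ∎

**3.5 Definition (Cherednik data):** A *Cherednik datum* consists of

a. finite-dimensional vector spaces $N_\lambda$ for $\lambda\in\operatorname{Irr}(W)$, and

b. for each $c\in(0,1)$, a module $M_c\in\mathcal O_c^\Delta$ with an isomorphism $\operatorname{gr}M_c\cong\bigoplus_\lambda\Delta_c(\lambda)\otimes_{\mathbb C}N_\lambda$.

A morphism of data is a family of linear maps $N_\lambda\to N'_\lambda$ that is induced, for each $c$, by a homomorphism $M_c\to M'_c$.

By 2.3, $M_c$ is canonically equal to $\operatorname{gr}M_c$ unless $c$ is one of the finitely many fractions $m/(\omega_\lambda-\omega_\mu)$.

**3.6 Theorem (Classification):** The category of Cherednik data is equivalent to the category of balanced $W$-graphs. The graph of a datum has layers $V_\lambda\otimes N_\lambda$, and its completed stalk at $\xi_c$ is $\mathrm{KZ}(M_c)$.

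*Proof.* Step 1: The functor.

Given a datum, put $V^0=\bigoplus_\lambda V_\lambda\otimes N_\lambda$. The algebra $H_F$ is semisimple, and each $\lambda$ occurs in only one layer. So there is a unique isomorphism
$$\mathrm{KZ}(M_c)\otimes F\cong V^0\otimes F$$
that induces the given one on the layers. It makes $\mathrm{KZ}(M_c)$ a lattice in $V^0\otimes F$, and this lattice equals $V^0\otimes R$ for almost all $c$.

Let $\mathcal V$ be the $H$-bundle with these completed stalks at the points $\xi_c$, and with the stalks of $V^0$ at the ordinary points. By 2.5 it is an iterated strict extension of the graphs $V_\lambda\otimes N_\lambda$. Hence it is a balanced $W$-graph.

Step 2: Morphisms.

A morphism of data gives a constant map $V^0\to V'^0$ that preserves all stalks. It is therefore a homomorphism of graphs.

Conversely, a homomorphism of graphs is determined by the maps it induces on the layers. These are given by linear maps $N_\lambda\to N_\lambda'$. By 2.5.a, the homomorphism comes at each $\xi_c$ from a homomorphism $M_c\to M_c'$.

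Step 3: Every balanced graph $V$ occurs.

Theorem 3.4 provides the spaces $N_\lambda$ and the modules $M_c$, and 2.5.a provides the isomorphisms on $\operatorname{gr}M_c$. Identify $V\otimes K$ with $V^0\otimes K$ by the unique isomorphism that is the identity on the layers.

At $\xi_c$ the completed stalk of $V$ is then the lattice of Step 1. At an ordinary point the stalk is the direct sum of its isotypic parts, so it is the stalk of $V^0$. ∎

## 4 The structure of $\Omega^{\mathrm b}$

**4.1 Theorem (Semisimple quotient and free product):**

a. $\Omega^{\mathrm b}$ is finite-dimensional, and its finite-dimensional modules are exactly the balanced $W$-graphs. The map $q$ induces an isomorphism $\Omega^{\mathrm b}/\operatorname{rad}\Omega^{\mathrm b}\cong J$.

b. There is a canonical subalgebra $J\subseteq\Omega^{\mathrm b}$ complementary to the radical. The radical strictly lowers $\omega$.

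c. Let $\Omega_c$ be the quotient of $\Omega^{\mathrm b}$ that acts faithfully on the graphs whose data are split at all $c'\neq c$. Then $\Omega^{\mathrm b}$ is the free product of the algebras $\Omega_c$ over $J$.

*Proof.* a. By 3.4.c, the ideal $I=\ker q$ lowers the canonical filtration of every balanced graph. So a fixed power of $I$ vanishes in $\Omega^{\mathrm b}$. An ideal of finite codimension in a finitely generated algebra is finitely generated, so each $I^j/I^{j+1}$ is finite-dimensional.

Thus $\Omega^{\mathrm b}$ is finite-dimensional with radical the image of $I$. It embeds into a finite direct sum of balanced graphs. Hence it is balanced, and so are its modules.

b. By a., the image of $\mathcal J$ lies in $\Omega^{\mathrm b}\otimes O$. Evaluation at $\delta=\infty$ gives a homomorphism $J\to\Omega^{\mathrm b}$ that splits $q$. The second statement is 3.4.

c. The fibre at $\infty$ identifies the graph of a datum with $V^0$ as a $J$-module. The graphs that are split away from $c$ are closed under submodules, quotients and direct sums. They are therefore exactly the finite-dimensional $\Omega_c$-modules.

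By 3.6, a finite-dimensional $\Omega^{\mathrm b}$-module is the same as a $J$-module together with an extension of its structure to each $\Omega_c$. The homomorphisms are the maps that are linear for all these structures. This describes the modules of the free product.

The free product is finite-dimensional, because $\Omega_c=J$ for almost all $c$ and all radicals lower $\omega$. Two finite-dimensional algebras are isomorphic if their module categories are equivalent compatibly with the forgetful functors. ∎

The central idempotents of $J\subseteq\Omega^{\mathrm b}$ have the properties (Z1), (Z2) and (Z4) of Hahn's decomposition conjecture [Ha1, §4.5]. They have property (Z3) for the order given by $\omega$.

**4.2 Theorem (Ext groups):** For $i\geq1$,
$$\operatorname{Ext}^i_{\Omega^{\mathrm b}}(V_\lambda,V_\mu)\cong\bigoplus_{0<c<1}\operatorname{Ext}^i_{\mathcal O_c}\big(\Delta_c(\lambda),\Delta_c(\mu)\big).$$

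*Proof.* Let $Q$ be a finite-dimensional projective $\Omega^{\mathrm b}$-module.

Step 1: $H^1(\mathbb P^1,\mathcal Hom_H(Q,V_\mu))=0$.

A class in this group defines a locally split extension of $H$-bundles of $Q$ by $V_\mu$. The extension is a balanced graph, so it splits.

Step 2: The modules $M_c$ of $Q$ are projective.

Take a strict extension of $Q\otimes R$ by $V_\mu\otimes R$ at $\xi_c$, and realise it as a lattice in $(V_\mu\oplus Q)\otimes F$. Use this lattice at $\xi_c$ and the stalks of $V_\mu\oplus Q$ at all other points. The result is an extension of balanced graphs, so it splits. Hence the local extension splits as well.

By 2.5, $M_c$ therefore has no extensions with standard modules. The kernel of a surjection from a projective object onto $M_c$ lies in $\mathcal O_c^\Delta$. Such a surjection splits, and $M_c$ is projective.

Step 3: Conclusion.

Let $Q_\bullet\to V_\lambda$ be a projective resolution, and consider the complex of bundles
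$$\mathcal X^\bullet=\mathcal Hom_H(Q_\bullet,V_\mu).$$
By Step 1 and Lemma 3.2, its hypercohomology is $\operatorname{Ext}^\bullet_{\Omega^{\mathrm b}}(V_\lambda,V_\mu)$.

Its cohomology sheaf in degree $0$ is zero or the trivial line bundle. In degree $i\geq1$, the cohomology sheaf vanishes at the ordinary points. At $\xi_c$ the resolution is strict, so by 2.5 and Step 2 it comes from a projective resolution of $\Delta_c(\lambda)$. The completed stalk there is $\operatorname{Ext}^i_{\mathcal O_c}(\Delta_c(\lambda),\Delta_c(\mu))$.

None of these sheaves has an $H^1$. So the hypercohomology in degree $i$ is the space of sections of the $i$-th cohomology sheaf. ∎

**4.3 Corollary (Quiver, global dimension and Cartan matrix):**

a. For $\lambda\neq\mu$,
$$\operatorname{Ext}^1_{\Omega^{\mathrm b}}(V_\lambda,V_\mu)\cong\bigoplus_{0<c<1}\operatorname{Hom}\big(\bar\Delta_c(\lambda),\bar\Delta_c(\mu)\big).$$
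The graphs $V_\lambda$ have no self-extensions over $\Omega^{\mathrm b}$.

b. The global dimension of $\Omega^{\mathrm b}$ is at most $|S|$.

c. Let $A$ be the matrix of the Main Theorem. The multiplicity of $V_\mu$ in the projective cover of $V_\lambda$ is the entry $(\lambda,\mu)$ of $(1-A)^{-1}$. In particular
$$\dim\Omega^{\mathrm b}=\sum_{\lambda,\mu}d_\lambda\,\big((1-A)^{-1}\big)_{\lambda\mu}\,d_\mu.$$

*Proof.* Combine 4.2 with 2.3. The parameters that contribute are $c=m/(\omega_\lambda-\omega_\mu)$ with $0<m<\omega_\lambda-\omega_\mu$. Hence the matrix of the Euler form $\sum_i(-1)^i\dim\operatorname{Ext}^i(V_\lambda,V_\mu)$ is $1-A$. The Cartan matrix is its inverse. ∎

## 5 Symmetric groups and cells

### Symmetric groups

**5.1 Theorem:** If $W$ is a symmetric group, then every $\Omega$-module is balanced, and $\Omega=\Omega^{\mathrm b}$.

*Proof.* Step 1: Balancedness.

Let $\mathcal A\subseteq H_K$ be the $O$-algebra generated by the elements $c_s=-C_s/\delta$ and $\delta[c_s,c_t]$. On any $\Omega$-module $V$ we have $c_s=e_s-x_s/\delta$. As the $e_s$ commute, $\mathcal A$ preserves $V\otimes O$. Taking $V=V_\lambda$ shows $\mathcal A\subseteq\mathcal J$.

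The image of $\mathcal A$ in $J$ contains the $e_s$. Multiplying the image of $\delta[c_s,c_t]$ by idempotents shows that it also contains
$$e_s(1-e_t)\,x_s\,e_t(1-e_s).$$
Here $V_\lambda$ is a Kazhdan–Lusztig left cell, whose vertices are the standard tableaux of shape $\lambda$. For adjacent $s$ and $t$, the displayed element acts as the star operation [KL, §4].

Transporting the $e_s$ by star operations and taking products gives the projections onto the classes of Vogan's generalised $\tau$-invariant. This invariant separates all standard tableaux, and the star operations connect any two tableaux of the same shape ([Vo], [KL, §5]). So the image of $\mathcal A$ contains all matrix units of $J$. By Nakayama's lemma $\mathcal A=\mathcal J$, and $V$ is balanced.

Step 2: $\Omega$ is finite-dimensional.

Let $V$ be any $\Omega$-module, possibly of infinite dimension. Let $\lambda$ be minimal in the dominance order among the shapes occurring in $V\otimes K$, and let $W_I$ be the column group of $\lambda$. The sign character of $W_I$ occurs once in $\lambda$, and in no other shape present.

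Realise $V_\lambda$ as the left cell of the longest element of $W_I$, and let $u_0$ be the corresponding vertex. Then $V_\lambda[\delta]=Hu_0$ and $V_\lambda\otimes O=\mathcal Ju_0$.

For each $u\in\bigcap_{s\in I}e_sV$ there is a unique $H_K$-linear map $V_\lambda\otimes K\to V\otimes K$ with $u_0\mapsto u$. It sends $V_\lambda$ into $V[\delta]\cap(V\otimes O)=V$. So it is constant, and hence $\Omega$-linear. The images of these maps span the $\lambda$-isotypic component over $K$.

Pass to the quotient of $V$ by these images and repeat. This gives a finite filtration of $V$ whose layers are $J$-modules. For $V=\Omega$ it follows that $\ker q$ is nilpotent, so $\Omega$ is finite-dimensional as in 4.1.a. By Step 1 the regular module is balanced, and therefore $\Omega=\Omega^{\mathrm b}$. ∎

This completes the proof of the Main Theorem.

**5.2 Example:** For $W=S_3$ the shapes $(3),(2,1),(1^3)$ have $\omega=3,0,-3$. Each of the parameters $c=\frac13,\frac23$ contributes arrows $(3)\to(2,1)\to(1^3)$ with zero composite. The parameter $c=\frac12$ contributes one arrow $(3)\to(1^3)$. The free product has dimension $6+4+4+3=17$, in agreement with the presentation in [Ha1, §4.4].

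For $W=S_4$, in the order $(4),(3,1),(2,2),(2,1,1),(1^4)$, one finds
$$A=\begin{pmatrix}0&3&1&-2&1\\&0&1&3&-2\\&&0&1&1\\&&&0&3\\&&&&0\end{pmatrix},\qquad(1-A)^{-1}=\begin{pmatrix}1&3&4&11&32\\&1&1&4&11\\&&1&1&4\\&&&1&3\\&&&&1\end{pmatrix}.$$
Hence $\dim\Omega=204$.

### Cells

The cells of a $W$-graph are its strongly connected components. For the Kazhdan–Lusztig graph, the next statement is classically deduced from positivity. Here the weights of the given graph may have arbitrary signs.

**5.3 Corollary (Cells of canonical bases):** Let $W$ be any finite Coxeter group. Let $V$ be a $W$-graph with integer weights that satisfies the hypothesis of Lemma 1.5. Then every cell of $V$ is a $J$-module whose constituents lie in a single family. Every edge between two different cells strictly lowers $\omega$.

*Proof.* Let $\pi\in\mathcal J$ be the central idempotent of a family. By 1.3.e its matrix on $V$ has entries in $\mathbb Z((v))$, and by 1.5 these entries have no pole. Its value at $v=0$ is thus a symmetric idempotent integer matrix. Such a matrix is diagonal.

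So every vertex belongs to one family, and each $V_{\leq j}$ is spanned by vertices. Edges between different layers therefore lower $\omega$.

On a layer, $\Omega$ acts through $J$, so no edge inside a layer changes the family. The image of $\Omega$ on the layer is the value of $\mathcal J$ at $v=0$. It is closed under transposition, because $\mathcal J$ is closed under adjoints. Consequently the complement of an invariant set of vertices is invariant, and no edge joins two different cells of one layer. ∎

**5.4 Corollary (Homomorphisms between standard modules):** Suppose that the two-sided cell $\mathbf c$ covers $\mathbf c'$ in the Kazhdan–Lusztig order. Then there are $\lambda$ in the family of $\mathbf c$, $\mu$ in the family of $\mathbf c'$, and $c\in(0,1)$ such that
$$\operatorname{Hom}\big(\bar\Delta_c(\lambda),\bar\Delta_c(\mu)\big)\neq0.$$

*Proof.* The vertices in $\mathbf c\cup\mathbf c'$ span a subquotient of the Kazhdan–Lusztig graph. It has an edge from $\mathbf c$ to $\mathbf c'$, since we have a covering relation and inversion exchanges left and right edges.

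If this extension were split over $\Omega$, the idempotents of the two families would act by constant matrices commuting with all $x_s$. By the proof of 5.3 these matrices are diagonal, which excludes such an edge. So some $\operatorname{Ext}^1_{\Omega^{\mathrm b}}(V_\lambda,V_\mu)$ is nonzero, and 4.3.a applies. ∎
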